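\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lat}{\mathcal{L}}
\newcommand{\Fib}{\mathcal{F}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\title{Bounding Graver bases of lattices by the determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every element of the Graver basis of a lattice
$\Lat\subseteq\Z^n$ has Euclidean length at most $\det\Lat$. The classical
argument gives this bound multiplied by the rank of $\Lat$, and the constant
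$1$ is best possible in every rank. Equivalently, each such element is a
linear combination of normalized circuits whose coefficient vector has
Euclidean norm at most $1$. The weak Hilbert basis conjecture of Henk,
Kuhlmann and Weismantel asks for the same statement with the $\ell_1$-norm of
the coefficients. We prove its Euclidean form in all dimensions, but we do not
settle the conjecture itself. We then give a stronger inequality for a
suitably chosen minimal generating set of a lattice ideal. We end by comparing
the new bounds with the classical one.
\end{abstract}

\section{Introduction}

This article concerns the size of the vectors in the \emph{Graver basis}
\[
\Gr(\Lat):=\{g\in\Lat\setminus\{0\}:\ z\in\Lat\text{ and }z\sqsubseteq g
\text{ imply }z\in\{0,g\}\},
\]
where $\Lat\subseteq\Z^n$ is a lattice of rank $c\ge1$, and $z\sqsubseteq g$
means that $z_i$ lies between $0$ and $g_i$ for every $i$. Let the columns of
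$B\in\Z^{n\times c}$ be a basis of $\Lat$. For each set $\tau$ of $c$ rows,
let $\delta_\tau:=|\det B_\tau|$. These numbers do not depend on the basis. We
write $\Delta_p(\Lat)$ for the $\ell_p$-norm of the vector
$(\delta_\tau)_\tau$. By the Cauchy--Binet formula, $\Delta_2(\Lat)$ is the
determinant of $\Lat$. If $\Lat$ is the kernel
$\Lat_A:=\{z\in\Z^n:Az=0\}$ of a matrix $A\in\Z^{m\times n}$ of rank $m$, then
the $\delta_\tau$ are the absolute $m\times m$ minors of $A$ divided by their
greatest common divisor $\gcd(A)$.

Graver bases matter in two areas. In integer programming, they are test sets
for all linear objectives at once \cite{Graver}, and they contain the minimal
non-negative solutions of $Az=0$. In commutative algebra and algebraic
statistics, they contain every reduced Gr\"obner basis of the lattice ideal
$I(\Lat)=\langle x^{z^+}-x^{z^-}:z\in\Lat\rangle$ \cite{Sturmfels}, and hence
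a Markov basis \cite{DS}. Here $z^+$ and $z^-$ are the positive and negative
parts of $z$.

The classical estimate, which rests on Carath\'eodory's theorem
\cite{CGST,Sturmfels}, is
\begin{equation}\label{eq:classical}
\|g\|_p\le c\,\Delta_p(\Lat)\qquad(g\in\Gr(\Lat),\ 1\le p\le\infty).
\end{equation}
The factor $c$ is conjectured to be unnecessary. More precisely, the \emph{weak
Hilbert basis conjecture} of Henk, Kuhlmann and Weismantel \cite{HKW}, in the
form given in \cite{KX}, states that every $g\in\Gr(\Lat_A)$ can be written as
\begin{equation}\label{eq:conj}
g=\sum_\rho\lambda_\rho C^\rho\qquad\text{with}\qquad
\sum_\rho|\lambda_\rho|\le1,
\end{equation}
where the $C^\rho$ are the normalized circuits of
Definition~\ref{def:circuit}. This would give $\|g\|_p\le\Delta_p(\Lat_A)$ for
every $p$. Sissokho \cite{Sissokho} proved \eqref{eq:conj} for $m=1$. Kuhlmann
and Xu \cite{KX} proved $\|g\|_\infty\le\Delta_\infty(\Lat_A)$ for $m=2$. They
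also showed that one cannot require the circuits in \eqref{eq:conj} to lie in
the orthant of $g$.

We remove the factor $c$ from \eqref{eq:classical} for $p=2$ and $p=1$, for
every lattice:
\begin{equation}\label{eq:main}
\|g\|_2\le\Delta_2(\Lat)=\det\Lat\qquad\text{and}\qquad
\|g\|_1\le\Delta_1(\Lat).
\end{equation}
The first inequality is our main result. It is equivalent to \eqref{eq:conj}
with $\sum_\rho|\lambda_\rho|$ replaced by $\sum_\rho\lambda_\rho^2$. This
falls short of the conjecture: we prove neither \eqref{eq:conj} nor the case
$p=\infty$.

The closest earlier result is due to Aliev, Averkov, Jones and Oertel
\cite{AAJO}. They bound the Euclidean distance from an optimal vertex of a
standard form linear program to an optimal integer solution by
$\sqrt{\det(AA^\top)}-1$. Our geometric tools are Minkowski's theorem and
Vaaler's cube slicing inequality \cite{Vaaler}. Their combination goes back to
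\cite{Vaaler,BV}, and \cite{ACHW} applies such volume arguments to integer
programs. The step particular to Graver bases is to project the lattice
along $g$ first. A short vector of the projected lattice has infinitely many
lifts, and we show that one of them lies between $0$ and $g$.

In Section~\ref{sec:prelim}, we define normalized circuits, relate them to the
determinant, and state the two theorems that we quote. In
Section~\ref{sec:graver}, we recall the proof of \eqref{eq:classical} and then
prove \eqref{eq:main}. In Section~\ref{sec:gen}, we show that a lattice with
$\Lat\cap\N^n=\{0\}$ has a minimal generating set that satisfies a stronger
inequality. Section~\ref{sec:compare} shows that the constant in
\eqref{eq:main} is optimal and compares the bounds.

\section{Graver bases and normalized circuits}\label{sec:prelim}

Throughout, $V$ is the real span of $\Lat$. We call $g\in\Lat\setminus\{0\}$
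\textbf{primitive in $\Lat$} if $\Lat\cap\R g=\Z g$. Every $g\in\Gr(\Lat)$ is
primitive in $\Lat$, because $g/k\sqsubseteq g$ for all $k\ge1$.

\begin{defn}\label{def:circuit}
For a set $\rho$ of $c-1$ rows of $B$, let $k^\rho\in\Z^c$ be the cofactor
vector determined by
\[
b\,k^\rho=\det\begin{pmatrix}B_\rho\\ b\end{pmatrix}
\quad\text{for all row vectors }b\in\R^c.
\]
The vectors $C^\rho:=Bk^\rho\in\Lat$ are the \textbf{normalized circuits} of
$\Lat$. We allow $C^\rho=0$.
\end{defn}

The entries of $C^\rho$ are $0$ on $\rho$, and $\pm\delta_{\rho\cup\{i\}}$ at
$i\notin\rho$. Hence
\begin{equation}\label{eq:circuitnorm}
\|C^\rho\|_p\le\Delta_p(\Lat).
\end{equation}
If $C^\rho\neq0$, then $C^\rho$ spans the line
$\{x\in V:x_i=0\text{ for }i\in\rho\}$.

\begin{exmp}
Let $A=(1,2,-5)$. The minors $\delta_\tau$ are $1$, $2$ and $5$, so
$\det\Lat_A=\sqrt{30}$. Up to sign, the normalized circuits are $(5,0,1)$,
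$(0,5,2)$ and $(2,-1,0)$. The vector $(3,1,1)$ belongs to $\Gr(\Lat_A)$ but is
not a multiple of a circuit.
\end{exmp}

The next lemma explains why the determinant is the right quantity for a
Euclidean form of \eqref{eq:conj}.

\begin{lem}\label{lem:frame}
Let $g\in V$. Then $\|g\|_2\le\det\Lat$ if and only if
$g=\sum_\rho\lambda_\rho C^\rho$ for some real $\lambda_\rho$ with
$\sum_\rho\lambda_\rho^2\le1$.
\end{lem}

\begin{proof}
Let $M:=B^\top B$, so that $\det M=(\det\Lat)^2$. Apply the Cauchy--Binet
formula to $B$ with an extra row $b$. This gives
\[
\sum_\rho(b\,k^\rho)^2=\det(M+b^\top b)-\det M=(\det M)\,bM^{-1}b^\top .
\]
As $b$ is arbitrary, $\sum_\rho k^\rho(k^\rho)^\top=(\det M)M^{-1}$. Therefore
\begin{equation}\label{eq:frame}
\sum_\rho C^\rho(C^\rho)^\top=(\det\Lat)^2\,BM^{-1}B^\top,
\end{equation}
and $BM^{-1}B^\top$ is the orthogonal projection onto $V$.

Set $\lambda_\rho:=\langle g,C^\rho\rangle/(\det\Lat)^2$. By
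\eqref{eq:frame}, $g=\sum_\rho\lambda_\rho C^\rho$ and
$\sum_\rho\lambda_\rho^2=\|g\|_2^2/(\det\Lat)^2$. This proves one direction.
Conversely, suppose that $g=\sum_\rho\lambda_\rho C^\rho$ with
$\sum_\rho\lambda_\rho^2\le1$. Then the Cauchy--Schwarz inequality and
\eqref{eq:frame} give
\[
\|g\|_2^2=\sum_\rho\lambda_\rho\langle g,C^\rho\rangle
\le\|g\|_2\det\Lat. \qedhere
\]
\end{proof}

To produce vectors between $0$ and $g$, we round points of the segment that
joins them.

\begin{lem}\label{lem:round}
Let $\gamma,\zeta\in\Z$ and $t\in[0,1]$. If $|\zeta-t\gamma|<1$, then $\zeta$
lies between $0$ and $\gamma$.
\end{lem}

\begin{proof}
We may assume $\gamma\ge0$. Then $-1<\zeta<\gamma+1$, and $\zeta$ is an
integer.
\end{proof}

We quote the following two theorems. In both, $H$ is a linear subspace of
$\R^n$ of dimension $k\ge1$, and $\vol_k$ is Euclidean volume in $H$.

\begin{thm}[Minkowski, see \cite{Cassels}]\label{thm:mink}
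Let $\Lambda$ be a lattice of rank $k$ in $H$. Every convex set $K\subseteq H$
with $K=-K$ and $\vol_k(K)>2^k\det\Lambda$ contains a non-zero point of
$\Lambda$.
\end{thm}

\begin{thm}[Vaaler \cite{Vaaler}]\label{thm:vaaler}
We have $\vol_k\bigl(H\cap(-1,1)^n\bigr)\ge2^k$.
\end{thm}

\section{Bounding a Graver basis}\label{sec:graver}

We give three bounds. The first is the known one, which we include to show
where the factor $c$ comes from.

\subsection{The Carath\'eodory bound}

Let $g\in\Gr(\Lat)$. Consider the cone of all $x\in V$ such that
$x_ig_i\ge0$ for all $i$ and $\supp(x)\subseteq\supp(g)$. This cone is pointed,
and each of its extreme rays is spanned by some $\pm C^\rho$. By
Carath\'eodory's theorem, $g$ is a non-negative combination of at most $c$ of
these vectors. If one of them, say $C$, had a coefficient greater than $1$,
then $C\sqsubseteq g$ and $C\notin\{0,g\}$. So all coefficients are at most
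$1$, and \eqref{eq:circuitnorm} gives \eqref{eq:classical}.

This argument uses the minimality of $g$ only against circuits. The next two
test it against the lattice points near the segment from $0$ to $g$.

\subsection{The Euclidean bound}

The following lemma is the main step. We state it with weights, which we need
in Section~\ref{sec:gen}.

\begin{lem}\label{lem:project}
Let $g$ be primitive in $\Lat$, and let $w_1,\dots,w_n>0$. Suppose that
\begin{equation}\label{eq:long}
\sum_{i=1}^n\frac{g_i^2}{w_i^2}>
\sum_{|\tau|=c}\frac{\delta_\tau^2}{\prod_{i\in\tau}w_i^2}.
\end{equation}
Then there are $z\in\Lat\setminus\Z g$ and $t\in[0,\frac12]$ such that
$|z_i-tg_i|<w_i$ for all $i$.
\end{lem}

\begin{proof}
Let $W$ be the diagonal matrix with entries $w_i$. Put $\Lat':=W^{-1}\Lat$ and
$g':=W^{-1}g$. By the Cauchy--Binet formula, \eqref{eq:long} says that
$\|g'\|_2>\det\Lat'$. If $c=1$, then $\Lat'=\Z g'$ and these two numbers are
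equal. So $c\ge2$.

Let $H$ be the orthogonal complement of $g'$ in $W^{-1}V$, and let $\pi$ be
the orthogonal projection onto $H$. Since $g'$ is primitive in $\Lat'$, it
extends to a basis $g',h_1,\dots,h_{c-1}$ of $\Lat'$. Hence
$\Lambda:=\pi(\Lat')$ is a lattice in $H$ with basis
$\pi(h_1),\dots,\pi(h_{c-1})$, and
\[
\det\Lambda=\frac{\det\Lat'}{\|g'\|_2}<1 .
\]
By Theorem~\ref{thm:vaaler}, the set $K:=H\cap(-1,1)^n$ has volume at least
$2^{c-1}>2^{c-1}\det\Lambda$. By Theorem~\ref{thm:mink}, it contains a
non-zero point $y\in\Lambda$.

Choose a lift $z'=y+tg'\in\Lat'$ of $y$, where $t\in\R$. Subtracting an
integer multiple of $g'$, we may assume $|t|\le\frac12$. Replacing $(z',y,t)$
by $(-z',-y,-t)$ if necessary, we may assume $t\ge0$. Then $z:=Wz'$ lies in
$\Lat$, and $|z_i-tg_i|=w_i|y_i|<w_i$ for all $i$. Finally, $z\notin\Z g$
because $y\ne0$.
\end{proof}

\begin{thm}\label{thm:l2}
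Every $g\in\Gr(\Lat)$ satisfies $\|g\|_2\le\det\Lat$.
\end{thm}

\begin{proof}
Otherwise, Lemma~\ref{lem:project} applies with all $w_i=1$. It gives
$z\in\Lat\setminus\Z g$ and $t\in[0,\frac12]$ with $\|z-tg\|_\infty<1$. By
Lemma~\ref{lem:round}, $z\sqsubseteq g$. This contradicts $g\in\Gr(\Lat)$.
\end{proof}

Together with Lemma~\ref{lem:frame}, this gives the Euclidean form of the weak
Hilbert basis conjecture.

\begin{cor}\label{cor:ellipsoid}
Every $g\in\Gr(\Lat)$ can be written as $g=\sum_\rho\lambda_\rho C^\rho$ with
$\sum_\rho\lambda_\rho^2\le1$. One may take
$\lambda_\rho=\langle g,C^\rho\rangle/(\det\Lat)^2$.
\end{cor}

For kernels, the Cauchy--Binet formula and Hadamard's inequality turn
Theorem~\ref{thm:l2} into the following statement.

\begin{cor}\label{cor:kernel}
Let $A\in\Z^{m\times n}$ have rank $m<n$ and rows $A_1,\dots,A_m$. Every
$g\in\Gr(\Lat_A)$, and in particular every minimal non-zero solution of $Ag=0$
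in $\N^n$, satisfies
\[
\|g\|_2\le\frac{\sqrt{\det(AA^\top)}}{\gcd(A)}\le\prod_{j=1}^m\|A_j\|_2 .
\]
\end{cor}

\subsection{The $\ell_1$ bound}

For $p=1$, we count instead. As in Lambert's argument for one equation
\cite{Lambert}, we walk from $0$ to $g$ in unit steps and use that the points
visited are distinct modulo $\Lat$. We first compute the volume of the region
in which the walk takes place.

\begin{lem}\label{lem:volume}
Let $Z:=V+[0,1)^n$. The image of $Z$ in $\R^n/\Lat$ has volume
$\Delta_1(\Lat)$.
\end{lem}

\begin{proof}
The case $c=n$ is clear, so let $c<n$. Since $Z+V=Z$, the volume in question
is $\det\Lat$ times the volume of the orthogonal projection of the unit cube
onto $V^\perp$. Let $(E\;E')$ be an orthogonal matrix in which the columns of
$E$ span $V$. The projection is a zonotope generated by the rows of $E'$, so
its volume is $\sum_{|\sigma|=n-c}|\det E'_\sigma|$. Complementary minors of
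an orthogonal matrix agree up to sign. Hence this sum equals
$\sum_{|\tau|=c}|\det E_\tau|=\sum_\tau\delta_\tau/\det\Lat$.
\end{proof}

\begin{thm}\label{thm:l1}
Every $g\in\Gr(\Lat)$ satisfies $\|g\|_1\le\Delta_1(\Lat)$.
\end{thm}

\begin{proof}
Let $R$ be a set of representatives of $\Z^n/\Lat$. For $\theta\in[0,1)^n$,
let $N(\theta)$ be the number of $x\in R$ with $\theta-x\in Z$. This condition
depends only on the class of $x$. The cubes $[0,1)^n-x$ with $x\in R$ form a
fundamental domain of $\R^n/\Lat$. So, by Lemma~\ref{lem:volume},
\[
\int_{[0,1)^n}N(\theta)\,d\theta=\Delta_1(\Lat).
\]
It now suffices to show that $N(\theta)\ge\ell:=\|g\|_1$ for almost all
$\theta$.

For $\theta\in(0,1)^n$, the number $\theta_i+tg_i$ is an integer for exactly
$|g_i|$ values of $t\in(0,1)$. For almost all $\theta$, these $\ell$ values
are distinct. Then, as $t$ runs from $0$ to $1$, the vector
$\lfloor\theta+tg\rfloor$ runs through points $0=x^0,x^1,\dots,x^\ell=g$ with
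\[
x^k-x^j\sqsubseteq g\quad\text{and}\quad\|x^k-x^j\|_1=k-j\qquad(j<k).
\]
Since $g\in\Gr(\Lat)$, the points $x^0,\dots,x^{\ell-1}$ are distinct modulo
$\Lat$. Each of them satisfies $\theta+tg-x^k\in[0,1)^n$ for some $t$, and so
$\theta-x^k\in Z$. Thus $N(\theta)\ge\ell$.
\end{proof}

\section{What if we only need a generating set?}\label{sec:gen}

In this section, we assume $\Lat\cap\N^n=\{0\}$. Then some strictly positive
vector is orthogonal to $\Lat$, and we use it as a grading. Each
\textbf{fiber} $\Fib_b:=(b+\Lat)\cap\N^n$ is finite. A set $G\subseteq\Lat$ is
a \textbf{generating set} if any two points of any fiber are joined by a path
in that fiber with steps in $\pm G$. This holds if and only if the binomials
$x^{g^+}-x^{g^-}$ with $g\in G$ generate $I(\Lat)$ \cite{DS,Sturmfels}.

Call two points of a fiber \textbf{linked} if their supports meet. The
\textbf{classes} of the fiber are the connected components of this relation,
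and the \textbf{leader} of a class is its lexicographically smallest point.

\begin{defn}
For each non-empty fiber, let $x^0,\dots,x^s$ be the leaders of its classes in
lexicographic order. Let $G(\Lat)$ be the set of all the vectors $x^j-x^0$
with $1\le j\le s$, taken over all fibers.
\end{defn}

The next lemma is a case of the known description of minimal binomial
generating sets; see \cite{CKT}. We include the short proof.

\begin{lem}\label{lem:gen}
The set $G(\Lat)$ is an inclusion-minimal generating set, and it is contained
in $\Gr(\Lat)$. For $g\in\pm G(\Lat)$, the points $g^+$ and $g^-$ are the
leaders of two different classes of one fiber.
\end{lem}

\begin{proof}
Points in different classes have disjoint supports. This gives the last claim.

We show by induction on the degree that every fiber is connected. If $x$ and
$y$ are linked, then $x-e_i$ and $y-e_i$ lie in a common fiber of smaller
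degree for some unit vector $e_i$. A path between them translates to a path
from $x$ to $y$. So the points of each class are joined to each other, and
$G(\Lat)$ joins the classes.

A step $h\in\pm G(\Lat)$ between two different classes of a fiber joins points
with disjoint supports. These points must be $h^+$ and $h^-$, so $h$ is one of
the steps defined from that fiber. Hence, without $x^j-x^0$, no path leaves
the class of $x^j$. This proves minimality.

Finally, let $g\in G(\Lat)$, and suppose that $z\sqsubseteq g$ with
$z\in\Lat\setminus\{0,g\}$. Since $\Lat\cap\N^n=\{0\}$, both $z^-$ and
$(g-z)^+$ are non-zero. The point $g^+-z=(g-z)^++z^-$ is therefore linked to
both $g^+$ and $g^-$, a contradiction.
\end{proof}

In Lemma~\ref{lem:project}, we obtained $t\le\frac12$, although the proof of
Theorem~\ref{thm:l2} needed only $t\le1$. For a generating set, the unused half
of the segment allows us to enlarge the weights on the support of $g^+$.

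\begin{thm}\label{thm:gen}
Let $g\in\pm G(\Lat)$, and put $w_i:=1+g_i^+/2$. Then
\[
\sum_{i=1}^n\frac{g_i^2}{w_i^2}\le
\sum_{|\tau|=c}\frac{\delta_\tau^2}{\prod_{i\in\tau}w_i^2}.
\]
\end{thm}

\begin{proof}
Suppose not. By Lemma~\ref{lem:gen}, $g$ is primitive in $\Lat$. So
Lemma~\ref{lem:project} gives $z\in\Lat\setminus\Z g$ and $t\in[0,\frac12]$
with $|z_i-tg_i|<w_i$ for all $i$. Let $P:=\supp(g^+)$. For $i\in P$, we have
$|z_i|<tg_i+1+g_i/2\le g_i+1$. For $i\notin P$, we have $w_i=1$, and
Lemma~\ref{lem:round} applies. Thus
\begin{equation}\label{eq:z}
|z_i|\le g_i\quad(i\in P),\qquad\qquad g_i\le z_i\le0\quad(i\notin P).
\end{equation}
In particular, $x:=g^+-z$ lies in the fiber of $g^+$.

First, assume that $z_i=0$ for all $i\notin P$. By \eqref{eq:z}, both $g^++z$
and $g^+-z$ lie in the fiber, and their supports are contained in $P$. Neither
is zero, since $\Fib_0=\{0\}$. So both are in the class of $g^+$. One of them
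is lexicographically smaller than $g^+$, which is impossible for a leader.

Hence $z_i<0$ for some $i\notin P$. Then $x_i>0$ and $g_i<0$, so $x$ is linked
to $g^-$. As $g^+$ and $g^-$ lie in different classes, $x$ vanishes on $P$. By
\eqref{eq:z}, $g^--x\in\Lat\cap\N^n=\{0\}$. So $x=g^-$ and $z=g$, a
contradiction.
\end{proof}

The first case above is the usual argument for the sparsity of vertices of
integer hulls \cite{ES}. Accordingly, Theorem~\ref{thm:gen} trades the length
of one side of $g$ against the support of the other side. Similar trade-offs
for corner polyhedra were found in \cite{ACHW}.

\begin{cor}\label{cor:gen}
Let $g\in\pm G(\Lat)$, let $\gamma_1\le\dots\le\gamma_s$ be the positive
entries of $g$, and let $k$ be the rank of the lattice
$\{z\in\Lat:\supp(z)\subseteq\supp(g^+)\}$. Then
\[
\|g^-\|_2\prod_{j=1}^k\Bigl(1+\frac{\gamma_j}{2}\Bigr)\le\det\Lat .
\]
In particular, $\|g^-\|_2\le(2/3)^{s-(n-c)}\det\Lat$.
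\end{cor}

\begin{proof}
Let $P:=\supp(g^+)$. If $\delta_\tau\ne0$, then the projection of $\Lat$ onto
the coordinates in $\tau$ is injective. It maps the vectors supported in $P$
into $\Z^{\tau\cap P}$, and so $|\tau\cap P|\ge k$. Hence
$\prod_{i\in\tau}w_i\ge\prod_{j\le k}(1+\gamma_j/2)$. The left side of the
inequality in Theorem~\ref{thm:gen} is at least $\|g^-\|_2^2$, and the first
claim follows. The second follows from $\gamma_j\ge1$ and $k\ge s+c-n$.
\end{proof}

\section{Comparison of the bounds}\label{sec:compare}

If $c=1$, then $\Gr(\Lat)$ consists of the two generators of $\Lat$, and
Theorems~\ref{thm:l2} and~\ref{thm:l1} hold with equality. The constant $1$
cannot be improved in any higher rank either, even for vectors of full
support.

\begin{exmp}\label{ex:sharp}
Fix $c\ge2$, let $\sigma:=2+\dots+c$, and let $N>\sigma$. Put
\[
A:=(1,2,\dots,c,-N),\qquad g:=(N-\sigma,1,\dots,1)\in\Z^{c+1}.
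\]
Then $\Lat_A$ has rank $c$ and contains $g$. Let $z\in\Lat_A$ wit $z\sqsubseteq g$. If the last entry of $z$ is $0$, then $z=0$. If it is $1$,
then $g-z=0$ for the same reason. So $g\in\Gr(\Lat_A)$. The following table
gives the values for fixed $c$ as $N\to\infty$.
\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
Norm & Norm of $g$ & Bound \eqref{eq:main} & Bound \eqref{eq:classical}\\
\hline
$\ell_2$ & $N-O(1)$ & $N+o(1)$ & $cN+o(1)$\\
$\ell_1$ & $N-\sigma+c$ & $N+\sigma+1$ & $c(N+\sig a+1)$\\
\hline
\end{tabular}
\end{center}
\end{exmp}

The bounds need not be close for an individual lattice. For $A=(1,\dots,1)$,
the Graver basis consists of the vectors $e_i-e_j$, whereas
$\det\Lat_A=\sqrt n$. When many minors have comparable size, the estimate
$\|g\|\le c\max_\rho\|C^\rho\|$ behind \eqref{eq:classical} can also be smaller
than \eqref{eq:main}. What is optimal in \eqref{eq:main} is the dependence on
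$\Delta_1$ and $\Delta_2$.

This is also the gap to the weak Hilbert basis conjecture. By the
Cauchy--Schwarz inequality, Corollary~\ref{cor:ellipsoid} gives
\eqref{eq:conj} only with $1$ replaced by the square root of the number of
non-zero normalized circuits. Whether this factor can be removed remains open.

\end{document}
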